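\documentclass[12pt]{amsart}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{definition}{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\exc}{\mathrel{\triangleright}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sH}{\mathsf{H}}

\title[The Fixed Cost of Trust]{The Fixed Cost of Trust: A Short Proof of the Fudenberg--Liang Frontier}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A designer chooses which patient attributes to show to an AI that may be aligned or adversarial. Fudenberg and Liang (2025) characterize the resulting frontier of worst-case and best-case payoffs, and the attributes that implement it. We derive both results from one inequality. In each subgroup the worst-case loss is at least the best-case gain, and it includes an additional fixed cost once that gain passes a threshold. The inequality follows by turning the best case against the designer, changing either the AI's report or the truth. The argument handles arbitrary attributes directly, and covers low-risk and high-risk subgroups together.
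\end{abstract}

\maketitle

\section{Introduction}

Information that helps an honest AI give good advice also helps a dishonest one give bad advice. \citet{FL25}, henceforth FL, quantify this tradeoff for a treatment decision. Their main theorem says that the efficient pairs of worst-case and best-case payoffs form a polygonal line, which runs from a \emph{trust point} through a sequence of \emph{hedge points} to a \emph{distrust point}. This paper gives a short, self-contained proof.

To see the idea, suppose that $45\%$ of patients need treatment. Treating such a patient pays $1$ and treating any other pays $-1$, so treating everyone pays $-0.1$. An honest AI, using attributes as rich as we like, finds a group containing $30\%$ of the patients whose treatment pays $0.25$. Then treating \emph{everyone else} must pay $-0.35$. A dishonest AI can bring this about by claiming that the need for treatment is $10\%$ inside the group and $60\%$ outside it, since these rates average to $45\%$. Thus the possibility of gaining $0.25$ comes with the possibility of losing $0.25+0.1$. The designer escapes this reversal only if the group is smaller than $10\%$. Even then it may turn out that nobody in the group needs treatment, so the possible loss is still at least the possible gain.

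This is essentially the whole proof. Section~\ref{sec:model} recalls the model. Section~\ref{sec:single} states the observation above as an inequality, which binary attributes satisfy with equality. Section~\ref{sec:general} states FL's two theorems and explains how they follow: the designer either forgoes any gain (distrust), takes the largest gain that avoids the fixed cost (hedge), or pays the fixed cost and takes the largest gain of all (trust). Appendices~\ref{app:lemma} and~\ref{app:theorems} contain the complete proofs, which use no result from FL or elsewhere.

The proof covers every prior. Three boundary details in FL's formulation need adjustment for the theorems to be true: the order of a closure operation, subgroups with a need for treatment of exactly $1/3$ or $2/3$, and one formula at $1/2$. Appendix~\ref{app:boundary} explains each.

\section{Related Literature}

\textbf{The Original Proof.} The model and Theorems~\ref{thm:frontier} and~\ref{thm:optimal} are due to FL, whose Appendices A--C give the only earlier proof that we know. They rewrite the best and worst cases as programs in five variables, find the treatment rates that a report can induce, and solve Nature's two problems at each rate. They then reduce to binary attributes, compute payoffs on three parameter regions, discard the dominated segments, and take a Minkowski sum over subgroups.

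We borrow two ideas from that argument. The lie that exchanges treated and untreated patients, and the threshold at which it becomes possible, appear for binary attributes in their Example~2 and Appendix~B. Maximizing a linear objective one subgroup at a time is the method of their Appendix~C. Our contribution is to apply the exchange to the best case of an \emph{arbitrary} attribute while holding the truth fixed. The resulting inequality replaces the programs, the reduction to binary attributes, and the comparison of segments.

\textbf{Methodology.} As FL note, restricting reports to have given marginals parallels \citet{LL24}, and weighting best and worst cases goes back to \citet{H51}. Our bound on how large a group the AI can sway is the calculation in the prosecutor example of \citet{KG11}.

\textbf{Subsequent Work.} Later drafts of FL \citep{FL26} study a different model, in which the designer can constrain treatment rates directly. The abstract of the April 2026 draft reports that, without bounds on informativeness, the frontier is then a single segment of slope $-1$. Our subject is the 2025 theorem, with its hedge points. \citet{DS26} and \citet{AGH26} study how far to rely on an adviser whose information the decision maker does not choose.

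\section{Model}\label{sec:model}

\subsection{Environment}
Each patient has a type $Y\in\{0,1\}$. Treatment pays $2Y-1$, and no treatment pays $0$. A covariate $X_0$ divides the population into finitely many \emph{subgroups}. For each subgroup $x$, the designer knows its share $\mu_x>0$ and the rate $p_x=\Pr(Y=1\mid X_0=x)$.

\subsection{Delegation}
The designer adds a finite-valued covariate $X_1$, freely choosing its distribution in each subgroup. Let $\mu$ be the resulting law of $(X_0,X_1)$. A law $P$ of $(X_0,X_1,Y)$ is \emph{admissible} if it has marginal $\mu$ and satisfies $P(Y=1\mid X_0=x)=p_x$ for all $x$. Nature picks an admissible \emph{truth} $P^*$, and the AI picks an admissible \emph{report} $P$. The designer treats exactly when $P(Y=1\mid X_0,X_1)\ge 1/2$. Write $U(P,P^*)$ for the expected payoff of this rule under $P^*$.

\subsection{The Frontier}
The worst-case and best-case payoffs from $\mu$ form the pair
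\[
v(\mu)=\Bigl(\inf_{P,P^*}U(P,P^*),\ \sup_{P,P^*}U(P,P^*)\Bigr),
\]
where $P$ and $P^*$ range over admissible laws. Let $C$ be the convex hull of all such pairs, and let $K$ be the closure of $C$. One pair \emph{dominates} another if they differ and the first is weakly larger in both coordinates.

\begin{definition}
The \emph{efficient frontier} is the set of undominated points of $K$.\footnote{This is the set computed in FL's proof. Their Definition~2 takes the closure last; see Appendix~\ref{app:boundary}.} A point is \emph{optimal} at $\alpha\in[0,1]$ if it maximizes
$\Lambda_\alpha(\underline v,\overline v)=\alpha\underline v+(1-\alpha)\overline v$ over $K$.
\end{definition}

\begin{definition}
A law $\mu$ \emph{implements} the point $v(\mu)$. It \emph{limit-implements} a point $v$ if $v(\mu_n)\to v$ along some sequence $\mu_n\to\mu$.
\end{definition}

\section{Benchmark Case: A Single Subgroup}\label{sec:single}

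Fix a subgroup with rate $p$, and condition all probabilities on it. The \emph{default} is to treat if $p\ge1/2$ and not to treat otherwise. Define
\[
d=\max\{0,2p-1\},\qquad m=\min\{p,1-p\},\qquad c=1-2m .
\]
The default pays $d$ and is the wrong action for a fraction $m$ of the patients. Overriding it for every patient would cost $c$.

Call a positive-probability value of $X_1$ a \emph{cell}. We describe a law by the probability $f$ that the default is wrong in each cell. The admissible laws are then exactly the functions $f$ from cells to $[0,1]$ with $\E f=m$. To record the tie-breaking rule, write
\[
s\exc t\quad\text{for}\quad
\begin{cases}s\ge t&\text{if }p<1/2,\\ s>t&\text{if }p\ge1/2.\end{cases}
\]
A report $f$ leads the designer to override the default on the set $A=\{f\exc 1/2\}$.

An override adds $1$ to the payoff when the default is wrong and subtracts $1$ when it is right. So under the truth $f^*$ the designer receives $d+g(A,f^*)$, where $g(A,f^*)=\E[(2f^*-1)\one_A]$. Clearly
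\begin{equation}\label{eq:basic}
|g(A,f^*)|\le\Pr(A)\qquad\text{and}\qquad g(A,f^*)+g(A^{\mathsf c},f^*)=-c .
\end{equation}
Let the \emph{gain} $G$ and the \emph{loss} $L$ be the largest values of $g$ and $-g$ over all reports and truths. Both are attained, since there are finitely many sets $A$ and the set of truths is compact. The subgroup's payoff pair is $(d-L,\,d+G)$.

\begin{lemma}[Fixed Cost]\label{lem:cost}
\leavevmode
\begin{itemize}
\item[(a)] Every $X_1$ satisfies $0\le G\le m$ and
\begin{equation}\label{eq:cost}
L\ \ge\ G+c\,\one\{G\exc c\}.
\end{equation}
\item[(b)] If $X_1$ is $\mathrm{Ber}(q)$ or $\mathrm{Ber}(1-q)$ with $0\le q\le m$, then $G=q$ and \eqref{eq:cost} holds with equality.
\end{itemize}
\end{lemma}

In effect, the designer chooses a gain between $0$ and $m$. Each unit of gain costs a unit of loss, and passing the threshold $c$ costs a further $c$.

\section{General Case}\label{sec:general}

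\subsection{Preliminaries}
Write $d_x,m_x,c_x$ for the quantities above in subgroup $x$. Call $x$ \emph{balanced} if $p_x\in[1/3,2/3]$, or equivalently if $c_x\le m_x$. The distrust and trust points of subgroup $x$ are
\[
D_x=(d_x,d_x),\qquad
T_x=D_x+\begin{cases}(-m_x-c_x,\ m_x)&\text{if $x$ is balanced,}\\ (-m_x,\ m_x)&\text{otherwise.}\end{cases}
\]
A balanced subgroup also has the hedge point $H_x=D_x+(-c_x,c_x)$,\footnote{These are FL's points, which they write using the functions $w(p,q)=\max\{-q,2p+q-2\}$ and $b(p,q)=\min\{q,2p-q\}$. In both notations, $T_x$ is $(-p,p)$ for $p<1/3$, is $(p-1,p)$ for $1/3\le p\le2/3$, and is $(3p-2,p)$ for $p>2/3$. Likewise $H_x$ is $(2p-1,1-2p)$ for $p\le1/2$ and $(0,4p-2)$ for $p>1/2$.} which satisfies
\begin{equation}\label{eq:slope}
H_x-T_x=m_x\,(1,\sigma(x)),\qquad\text{where }\ \sigma(x)=\frac{1-3m_x}{m_x}\in[-1,0].
\end{equation}

List the $k$ balanced subgroups so that their slopes satisfy $\sigma_1\ge\dots\ge\sigma_k$, and let $S_j$ consist of the first $j$ of them. Define
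\[
\sT=\sum_x\mu_xT_x,\qquad
\sH^{(j)}=\sum_{x\in S_j}\mu_xH_x+\sum_{x\notin S_j}\mu_xT_x,\qquad
\sD=\sum_x\mu_xD_x,
\]
and set $\sH^{(0)}=\sT$ and $\sH^{(k+1)}=\sD$. Finally let $\alpha_j=-\sigma_j/(1-\sigma_j)$ for $1\le j\le k$, with $\alpha_0=0$ and $\alpha_{k+1}=1/2$. The sequence $(\alpha_j)$ is nondecreasing.

\subsection{The Frontier and Its Implementation}
The next two results are FL's Theorems~1 and~2.

\begin{theorem}\label{thm:frontier}
If no $p_x$ equals $1/3$ or $2/3$, the efficient frontier is the union of line segments
\[
\overline{\sT\sH^{(1)}}\cup\overline{\sH^{(1)}\sH^{(2)}}\cup\dots\cup\overline{\sH^{(k)}\sD},
\]
with slopes $\sigma_1,\dots,\sigma_k,-1$. (The last segment may be a single point.) If $r$ subgroups have $p_x\in\{1/3,2/3\}$, the same holds with the first $r$ segments, which are horizontal, omitted from the union.
\end{theorem}

\begin{theorem}\label{thm:optimal}
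Let $\alpha\in[0,1]$ be the weight on the worst case.
\begin{itemize}
\item[(i)] For $\alpha<\alpha_1$, the point $\sT$ is optimal. Taking $X_1\sim\mathrm{Ber}(p_x)$ in each subgroup $x$ implements it.
\item[(ii)] For $\alpha\in[\alpha_j,\alpha_{j+1}]$ with $1\le j\le k$, the point $\sH^{(j)}$ is optimal. It is limit-implemented by
\[
X_1\mid X_0=x\ \sim\
\begin{cases}
\mathrm{Ber}(1-2p_x)&\text{if }x\in S_j\text{ and }p_x\le1/2,\\
\mathrm{Ber}(2-2p_x)&\text{if }x\in S_j\text{ and }p_x>1/2,\\
\mathrm{Ber}(p_x)&\text{if }x\notin S_j.
\end{cases}
\]
\item[(iii)] For $\alpha\ge1/2$, the point $\sD$ is optimal. A constant $X_1$ implements it.
\end{itemize}
\end{theorem}

\subsection{Proof Approach}
The argument has three steps.

\textbf{1) Reversing the best case.} Take the set on which the default is overridden in the best case. If its mass passes $c$, keep the truth and let the AI induce an override on the complement instead. If not, keep the report and let Nature make every override a mistake. This gives \eqref{eq:cost}.

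\textbf{2) Choosing the gain.} By Lemma~\ref{lem:cost}, the problem in each subgroup is to choose one number $G$, at a constant marginal return $1-2\alpha$ and with a fixed cost $\alpha c$ beyond $c$. The only candidates are $0$, $c$ and $m$. Comparing them gives Theorem~\ref{thm:optimal}.

\textbf{3) Joining the optima.} Consecutive optimal points tie at the weight $\alpha_j$, so the segment between them is efficient whenever $\alpha_j>0$. This gives Theorem~\ref{thm:frontier}.

\section{Conclusion}

The hedge points in FL's frontier come from a fixed cost. Once honest advice can change the treatment of enough patients, the opposite advice is also consistent with the designer's data, and it loses exactly $c$ more than the honest advice gains. We have not treated FL's extensions to bounded informativeness or to other designer preferences. The argument also relies on there being two actions, so that each recommendation has a unique opposite. It would be interesting to know what replaces \eqref{eq:cost} when there are more.

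\appendix

\section{Proof of Lemma \ref{lem:cost}}\label{app:lemma}

\textbf{Part (a).} Since $m\exc1/2$ is false, a cell with reported $f\le m$ is never overridden. Hence the constant report $f=m$ shows that $G\ge0$, and no report overrides every cell. Also $G\le m$, because $(2f^*-1)\one_A\le f^*$.

Take a report and a truth $f^*$ that attain $G$. Let $A$ be the override set and $a=\Pr(A)$, so that $G\le a<1$.

\emph{If $a\exc c$, change the report} to
\[
f=\frac{a-c}{2}+\frac12\,\one_{A^{\mathsf c}} .
\]
This has values in $[0,1]$ and mean $(1-c)/2=m$, so it is admissible. It overrides exactly $A^{\mathsf c}$. By \eqref{eq:basic}, $L\ge-g(A^{\mathsf c},f^*)=G+c$.

\emph{Otherwise, change the truth} to
\[
f'=\frac{m}{1-a}\,\one_{A^{\mathsf c}} .
\]
This is admissible because $1-a\ge1-c=2m$. Thus $L\ge-g(A,f')=a\ge G$. This is \eqref{eq:cost}, since $G\le a$ implies that $G\exc c$ also fails.

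\medskip
\textbf{Part (b).} Let $R$ be a cell of mass $q$, or the empty set if $q=0$. The function equal to $1$ on $R$ and to $(m-q)/(1-q)\le m$ on $R^{\mathsf c}$ is admissible. Used as both report and truth, it gives $g=q$.

Any override set is either $\varnothing$ or $R$, in which case $|g|\le q$, or the complement of one of these, in which case $|g+c|\le q$ by \eqref{eq:basic}. So $G=q$. The second case requires $f\exc1/2$ on $R^{\mathsf c}$, where $f\le m/(1-q)$. It therefore requires $2m\exc1-q$, which is $q\exc c$. Hence $L\le q+c\,\one\{q\exc c\}$, and part (a) gives equality.\qed

\section{Proofs of Theorems \ref{thm:frontier} and \ref{thm:optimal}}\label{app:theorems}

\subsection{Proof of Theorem \ref{thm:optimal}}
Reports and truths can be chosen separately in each subgroup, and payoffs add. So
\begin{equation}\label{eq:sum}
v(\mu)=\sum_x\mu_x\bigl(D_x+(-L_x,G_x)\bigr),
\end{equation}
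where $(L_x,G_x)$ depends only on the law of $X_1$ in subgroup $x$. We work in one subgroup and drop the subscript from $m,c,L,G$.

\textbf{Implementation.} Apply Lemma~\ref{lem:cost}(b). Taking $q=0$ gives $D_x$. In a balanced subgroup, letting $q\uparrow c$ (or taking $q=0$ if $c=0$) gives $H_x$ in the limit, with the limiting laws listed in (ii). The law $\mathrm{Ber}(p_x)$ has $q=m$. It gives $T_x$ when $p_x\ne2/3$, since then $m\exc c$ holds exactly if $x$ is balanced.

If $p_x=2/3$, then $\alpha_1=0$ and (i) is vacuous, so we need $T_x$ only as a limit. Use cells of masses $1/3$, $2/3-\varepsilon$ and $\varepsilon$, and let the truth be the indicator of the first cell. The truthful report gains $m=1/3$. The report supported on the second cell loses $2/3-\varepsilon$. No loss exceeds $1-m=2/3$, the share of patients for whom the default is right. So $\varepsilon\downarrow0$ gives $T_x$, with limiting law $\mathrm{Ber}(2/3)$.

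By \eqref{eq:sum}, the implementation claims follow, and every $\sH^{(j)}$ lies in $K$.

\textbf{Optimality.} Measure $\Lambda_\alpha$ relative to its value at $D_x$. By Lemma~\ref{lem:cost}(a), the value of any covariate is
\[
(1-\alpha)G-\alpha L\ \le\ (1-2\alpha)G-\alpha c\,\one\{G>c\},\qquad\text{with }0\le G\le m .
\]
If $\alpha\ge1/2$, this is at most $0$, the value of $D_x$. Now let $\alpha\le1/2$. In an unbalanced subgroup it is at most $(1-2\alpha)m$, the value of $T_x$. In a balanced subgroup it is at most $(1-2\alpha)c$ if $G\le c$, and at most $(1-2\alpha)m-\alpha c$ if $G>c$. These are the values of $H_x$ and $T_x$. For the $i$-th balanced subgroup, \eqref{eq:slope} gives
\[
\Lambda_\alpha(H_x)-\Lambda_\alpha(T_x)=m(1-\sigma_i)(\alpha-\alpha_i),
\]
which has the sign of $\alpha-\alpha_i$.

Sum these bounds using \eqref{eq:sum}. They extend to $K$ because $\Lambda_\alpha$ is linear and continuous. Thus $\sD$ is optimal on $[1/2,1]$, and $\sH^{(j)}$ is optimal on $[\alpha_j,\alpha_{j+1}]$ for $j=0,\dots,k$.\qed

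\subsection{Proof of Theorem \ref{thm:frontier}}
The slopes follow from \eqref{eq:slope} and the fact that $\sH^{(k)}-\sD$ is a multiple of $(-1,1)$. The $r\ge0$ subgroups with $p_x\in\{1/3,2/3\}$ are those with slope $0$, so $\alpha_r=0<\alpha_{r+1}$. Let $\Gamma$ be the claimed frontier, a path from $\sH^{(r)}$ to $\sD$.

For $r<j\le k+1$, we have just shown that both $\sH^{(j-1)}$ and $\sH^{(j)}$ are optimal at $\alpha_j$. So is the segment between them. Since $0<\alpha_j<1$, every point of $\Gamma$ is undominated.

Conversely, let $v\in K$ be undominated. The point $\sH^{(r)}$ is optimal at $0$, so it has the largest second coordinate in $K$. The point $\sD$ is optimal at $1$, so it has the largest first coordinate. Hence $v$ lies neither to the left of $\sH^{(r)}$, which would then dominate it, nor to the right of $\sD$. Some point of $\Gamma$ therefore has the same first coordinate as $v$. Both points are undominated, so they coincide.\qed

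\section{Boundary Details}\label{app:boundary}

This appendix explains the three differences from FL's wording. It is not used in the proofs.

\textbf{The closure.} FL's Definition~2 takes the closure of the undominated points of $C$, whereas their Appendix~B finds the undominated points of the closure. If no $p_x$ lies in $[1/3,1/2)$, Lemma~\ref{lem:cost}(b) implements every vertex of $\Gamma$ exactly, so $\Gamma\subseteq C$ and the two sets agree. In general they differ, and the theorem needs the second.

For example, take one subgroup with $p=2/5$, so that $c=1/5$. Lemma~\ref{lem:cost}(a) gives $L\ge G$ when $G<1/5$, and $L\ge G+1/5$ when $1/5\le G\le2/5$. So every point $(-L,G)$ of $C$ satisfies $L\ge2G-1/5$, with equality only at $\sT$. The segment $\overline{\sT\sH^{(1)}}\subseteq K$ lies on the line $L=2G-1/5$. A point of $C$ with $1/5<G<2/5$ is therefore strictly worse in both coordinates than some point of this segment, and hence than a nearby point of $C$. Taking the closure last would omit the whole interior of the segment.

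\textbf{Rates $1/3$ and $2/3$.} A horizontal segment is dominated by its right endpoint, so it must be omitted from Theorem~\ref{thm:frontier}. FL do this for a single subgroup in a footnote to their Lemma~1.

\textbf{Rate $1/2$.} For $x\in S_j$ with $p_x=1/2$, the formula in FL's Theorem~2(ii) prescribes $\mathrm{Ber}(1/2)$, which gives $T_x=(-1/2,1/2)$. The hedge point $H_x=(0,0)$ comes from $\mathrm{Ber}(0)$, as in their Lemma~2(b) and in our statement.

\begin{thebibliography}{9}

\bibitem[Alonso et~al.(2026)]{AGH26}
Alonso, R., T. Gan, and J. Hu (2026): ``Robust Advice from Artificial Intelligence,'' arXiv:2612.19770.

\bibitem[Dworczak and Smolin(2026)]{DS26}
Dworczak, P. and A. Smolin (2026): ``Robust Trust,'' arXiv:2602.09490.

\bibitem[Fudenberg and Liang(2025)]{FL25}
Fudenberg, D. and A. Liang (2025): ``Friend or Foe: Delegating to an AI whose Alignment is Unknown,'' arXiv:2509.14396, version of September 2025.

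\bibitem[Fudenberg and Liang(2026)]{FL26}
Fudenberg, D. and A. Liang (2026): ``Friend or Foe: Delegating to an AI whose Alignment is Unknown,'' working paper, drafts of April 20 and June 26, 2026.

\bibitem[Hurwicz(1951)]{H51}
Hurwicz, L. (1951): ``Optimality Criteria for Decision Making under Ignorance,'' Cowles Commission Discussion Paper, Statistics No.~370.

\bibitem[Kamenica and Gentzkow(2011)]{KG11}
Kamenica, E. and M. Gentzkow (2011): ``Bayesian Persuasion,'' \emph{American Economic Review}, 101, 2590--2615.

\bibitem[Lin and Liu(2024)]{LL24}
Lin, X. and C. Liu (2024): ``Credible Persuasion,'' \emph{Journal of Political Economy}, 132; arXiv:2205.03495.

\end{thebibliography}

\end{document}
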